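# A short proof of the maximal Hörmander functional calculus theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleaval and Kriegler proved that a Hörmander functional calculus for an operator $A$ on a UMD-lattice-valued $L^p$ space implies maximal and square function estimates for the dilates $m(tA)$. We give a short proof. The Hörmander class is a complemented subspace of a Banach lattice, so Krivine's form of Grothendieck's inequality applies to the functional calculus itself. The theorem then follows from Mellin inversion and Plancherel's theorem. The proof needs fewer derivatives of $m$, and for a single multiplier the number of derivatives is optimal.

## 1. Introduction

### Setting

Let $X$ be a reflexive Banach function space over a $\sigma$-finite measure space $S$. Thus $|f|\le|g|$ and $g\in X$ imply $f\in X$ and $\|f\|\le\|g\|$, and $S$ is a countable union of sets $B$ for which the restriction $X\to L^1(B)$ is bounded. Reflexivity gives the Fatou property: $\|\liminf f_n\|\le\liminf\|f_n\|$ for $f_n\ge0$.

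This includes the spaces $L^p(\Omega,Y)$ of [DK], where $1<p<\infty$ and $Y=Y(\Omega')$ is a UMD lattice; there $S=\Omega\times\Omega'$. For a Hilbert space $H$, we write $X(H)$ for the strongly measurable $F:S\to H$ with $\|F(\cdot)\|_H\in X$.

Symbols $m$ are functions on $(0,\infty)$, extended by $m(0)=0$. Put $\langle s\rangle=(1+s^2)^{1/2}$ and $\|h\|_{W^r_2}=\|\langle\cdot\rangle^r\hat h\|_{L^2(\mathbb R)}$, with the unitary Fourier transform. The Mellin transform $\widetilde m$ is the Fourier transform of $m\circ\exp$.

Fix $\varphi\in C_c^\infty(0,\infty)$ whose dilates $\varphi(2^{-n}\cdot)$, $n\in\mathbb Z$, have no common zero in $(0,\infty)$. This covers both kinds of cutoff used in [DK]. Define
$$
\|m\|_{\Lambda^r}=\|\langle\cdot\rangle^r\widetilde m\|_{2},\qquad
\|m\|_{\mathcal H^\alpha_2}=\sup_{R>0}\|\varphi\, m(R\,\cdot)\|_{W^\alpha_2},\qquad
N_c(m)=\sum_{n\in\mathbb Z}\|\varphi\, m(2^n\cdot)\|_{W^c_2}.
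$$

Throughout, $\alpha>\frac12$ and $A$ is a $0$-sectorial operator on $X$ with a bounded $\mathcal H^\alpha_2$ calculus. That is, its holomorphic calculus extends to a bounded homomorphism $g\mapsto g(A)$ from $\mathcal H^\alpha_2$ to $B(X)$. By reflexivity, $X=N(A)\oplus\overline{R(A)}$ [Ha, Proposition 2.1.1]. Since $g(0)=0$, we have $g(A)=0$ on $N(A)$.

The expression $m(tA)f(x)$ denotes a version that is jointly measurable in $(t,x)$. In a supremum over $t$, it denotes the version continuous in $t$. These versions are constructed in the proof. Implicit constants never depend on the symbols or on the functions $f,f_k$.

### The known theorem

**Theorem A** (Deleaval–Kriegler [DK, Theorems 1.1, 1.3, 3.1 and Corollary 3.3]). *Let $X=L^p(\Omega,Y)$ be as above, let $\beta\ge0$, and let*
$$
c>\alpha+\beta+\tfrac12+\tau,\qquad \tau=\max\Big(\frac12,\ \frac1{\operatorname{type}X}-\frac1{\operatorname{cotype}X}\Big).
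$$
*Then*
$$
\|t\mapsto m(tA)f\|_{X(\Lambda^\beta)}\lesssim N_c(m)\,\|f\|_X .
$$
*More generally, if $\omega^k$ is the non-increasing rearrangement of $(\|\varphi\, m_k(2^n\cdot)\|_{W^c_2})_{n}$, then*
$$
\Big\|\Big(\sum_k\|t\mapsto m_k(tA)f_k\|_{\Lambda^\beta}^2\Big)^{1/2}\Big\|_X\lesssim\sum_l\sup_k\omega^k(l)\;\|(f_k)\|_{X(\ell^2)} .
$$
*If $\beta>\frac12$, almost every orbit $t\mapsto m(tA)f(x)$ lies in $C_0(0,\infty)$, and its supremum is controlled by its $\Lambda^\beta$ norm.*

To my knowledge, the proof in [DK] is the only one in the literature; the sequel [DK2] quotes the result. That proof first upgrades the calculus to an $R$-bounded one by a theorem of Kriegler and Weis [KW], using type, cotype and Pisier's property $(\alpha)$. It then uses Littlewood–Paley decompositions of $X$ and $X(\Lambda^\beta)$, $R$-bounds for regularized wave operators, and fractional Sobolev estimates for the kernels of a wave representation.

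Wróbel [Wr] gave a Mellin transform proof of a maximal estimate, and of an estimate with $\beta=0$. He treats one $C^{\alpha+2}$ multiplier of a self-adjoint operator on scalar $L^p$, with integer $\alpha$ and different decay conditions. For particular classes of operators, maximal theorems of this kind are proved in [Ca, MM, CLWY, Si]. None of these results contains Theorem A.

### What is new

**Theorem B.** *Let $X$ be any reflexive Banach function space, let $A$ be as above, and let $\beta\ge0$.*

**(a)** *For all $m\in\Lambda^{\alpha+\beta}$,*
$$
\|t\mapsto m(tA)f\|_{X(\Lambda^\beta)}\lesssim\|m\|_{\Lambda^{\alpha+\beta}}\|f\|_X .
$$

**(b)** *If $c>\alpha+\beta+\frac12$, then*
$$
\Big\|\Big(\sum_k\|t\mapsto m_k(tA)f_k\|_{\Lambda^\beta}^2\Big)^{1/2}\Big\|_X\lesssim\sup_kN_c(m_k)\;\|(f_k)\|_{X(\ell^2)} .
$$

**(c)** *If $\gamma>\alpha+\frac12$, then for $m\in\Lambda^\gamma$ almost every orbit lies in $C_0(0,\infty)$, and*
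$$
\Big\|\Big(\sum_k\sup_{t>0}|m_k(tA)f_k|^2\Big)^{1/2}\Big\|_X\lesssim\sup_k\|m_k\|_{\Lambda^\gamma}\;\|(f_k)\|_{X(\ell^2)} .
$$

Part (b) contains both inequalities of Theorem A, because $N_c(m_k)=\sum_l\omega^k(l)$. It also contains the compactly supported form [DK, Theorem 3.1], because $N_c(m)\lesssim\|m\|_{W^c_2}$ when $\operatorname{supp}m\subset[\frac12,2]$. The last assertion of Theorem A is the Sobolev embedding $\Lambda^\beta\subset C_0(0,\infty)$.

The required orders of smoothness compare as follows. Recall that $\tau\ge\frac12$.

| Estimate | [DK] | Theorem B |
|---|---|---|
| $\Lambda^\beta$ norm, one multiplier | $>\alpha+\beta+\frac12+\tau$ | $\alpha+\beta$ (optimal) |
| $\Lambda^\beta$ norm, families | $>\alpha+\beta+\frac12+\tau$ | $>\alpha+\beta+\frac12$ |
| Supremum, one multiplier or families | $>\alpha+1+\tau$ | $>\alpha+\frac12$ (optimal) |

The main contribution is the proof, given in Section 2. It uses no $R$-boundedness, Littlewood–Paley equivalence, wave operators, UMD property, type, cotype or property $(\alpha)$. Its only inequality from Banach space theory is Lemma 1, which we prove from a fourth-moment estimate.

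The new step is Lemma 2. It is an analogue, without loss of smoothness, of the quadratic $H^\infty$ calculus of Le Merdy [LM] and Haak–Haase [HH]. It leads directly to a square function estimate for imaginary powers, of a type studied in [Kr] and obtained from $R$-bounds in [KW].

The final Mellin step is classical. It goes back to Cowling [Co] for maximal functions and to [Me, CDMY] for square functions. Dominating maximal multipliers pointwise by one square function is an idea of Carbery [Ca].

## 2. The proof

### 2.1. Elementary facts about symbols

Let $r\ge0$ and $\zeta\in C_c^\infty(0,\infty)$. Multiplication by $\zeta$ is bounded from either of the spaces $W^r_2$, $\Lambda^r$ to either of them. This follows from the chain rule for integer $r$, and by interpolation for other $r$. In particular, the two norms are equivalent on functions supported in $\operatorname{supp}\varphi$.

Dilating $g$ does not change $|\widetilde g|$, and multiplying $g(\lambda)$ by $\lambda^{is}$ translates $\widetilde g$ by $s$. With Peetre's inequality $\langle a+b\rangle\le\sqrt2\langle a\rangle\langle b\rangle$, these facts give
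$$
\|g\|_{\mathcal H^\alpha_2}\lesssim\|g\|_{\Lambda^\alpha},\qquad
\|\lambda^{is}g\|_{\Lambda^\alpha}\lesssim\langle s\rangle^\alpha\|g\|_{\Lambda^\alpha},\qquad
\|\lambda^{is}\|_{\mathcal H^\alpha_2}=\|\lambda^{is}\varphi\|_{W^\alpha_2}\lesssim\langle s\rangle^\alpha. \tag{1}
$$

Put $\eta=\overline\varphi\big/\sum_n|\varphi(2^{-n}\cdot)|^2\in C_c^\infty(0,\infty)$. Every symbol satisfies
$$
m=\sum_{n\in\mathbb Z}(\eta u_n)(2^{-n}\cdot),\qquad u_n=\varphi\, m(2^n\cdot). \tag{2}
$$
The Mellin transform of $\eta u_n$ is $(2\pi)^{-1/2}\,\widetilde\eta*\widetilde{u_n}$. By the inequalities of Peetre and Young, the $L^2$ and $L^\infty$ norms of $\langle\cdot\rangle^c\,\widetilde{\eta u_n}$ are both $\lesssim\|u_n\|_{\Lambda^c}\approx\|u_n\|_{W^c_2}$. Summing over $n$ gives
$$
\|m\|_{\Lambda^c}\lesssim N_c(m),\qquad |\widetilde m(s)|\lesssim N_c(m)\,\langle s\rangle^{-c}. \tag{3}
$$

### 2.2. Krivine's inequality applied to the calculus

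The following lemma is due to Krivine [LT, Theorem 1.f.14]. We include the usual truncation proof of Grothendieck's inequality (compare [DJT, Chapter 1]).

**Lemma 1.** *Let $U:E\to F$ be a bounded linear map between Banach function spaces, not necessarily reflexive. For every finite family $(z_j)$ in $E$,*
$$
\Big\|\Big(\sum_j|Uz_j|^2\Big)^{1/2}\Big\|_F\le 12\sqrt3\,\|U\|\,\Big\|\Big(\sum_j|z_j|^2\Big)^{1/2}\Big\|_E .
$$

*Proof.* Write $\sigma=(\sum_j|z_j|^2)^{1/2}$. Approximating the bounded functions $z_j/\sigma$ uniformly by simple functions, we may assume that the $z_j$ lie in the span of disjointly supported $e_1,\dots,e_d$. So we may take $E=\mathbb C^d$ with a lattice norm. The best constant $K$ valid for all finite families in this space is finite, since $(\sum_j|Uz_j|^2)^{1/2}\le\sum_{i\le d}\sigma(i)|Ue_i|$.

For independent random signs $\varepsilon_j$ and complex numbers $a_j$, expanding the fourth power gives $\mathbb E|\sum\varepsilon_ja_j|^4\le3(\sum|a_j|^2)^2$. Hölder's inequality then gives $(\sum|a_j|^2)^{1/2}\le\sqrt3\,\mathbb E|\sum\varepsilon_ja_j|$.

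Split $Z=\sum_j\varepsilon_jz_j$ coordinatewise as $Z'+Z''$, where $Z'=Z\,1_{\{|Z|\le6\sigma\}}$. Then $|Z'|\le6\sigma$, and the fourth-moment bound gives $\mathbb E|Z''|^2\le\sigma^2/12$. Pointwise,
$$
\Big(\sum_j|Uz_j|^2\Big)^{1/2}\le\sqrt3\,\mathbb E|UZ|\le\sqrt3\,\mathbb E|UZ'|+\sqrt3\,\big(\mathbb E|UZ''|^2\big)^{1/2}.
$$
The last expectation is a finite sum of squares, so the definition of $K$ applies to it. The norm of the right side is therefore at most $(6\sqrt3\|U\|+K/2)\|\sigma\|_E$. Hence $K\le6\sqrt3\|U\|+K/2$. ∎

**Lemma 2.** *For all sequences $(g_j)$ in $\mathcal H^\alpha_2$ and $(f_k)$ in $X$,*
$$
\Big\|\Big(\sum_{j,k}|g_j(A)f_k|^2\Big)^{1/2}\Big\|_X\lesssim\Big(\sum_j\|g_j\|_{\mathcal H^\alpha_2}^2\Big)^{1/2}\|(f_k)\|_{X(\ell^2)} .
$$

*Proof.* By the Fatou property we may assume that both sequences are finite. Let $E$ be the Banach function space on $\mathbb Z\times\mathbb R$ with norm
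$$
\|z\|_E=\sup_n\|\langle\cdot\rangle^\alpha z(n,\cdot)\|_2 .
$$
With $\mathcal F$ the Fourier transform, define
$$
(Jg)(n,\cdot)=\mathcal F\big(\varphi\, g(2^n\cdot)\big),\qquad
Qz=\sum_n\big(\eta\,\mathcal F^{-1}z(n,\cdot)\big)(2^{-n}\cdot).
$$
By (2), $QJg=g$. Also $Q:E\to\mathcal H^\alpha_2$ is bounded. Indeed, only those $n$ for which $2^{-n}R$ lies in a fixed compact subset of $(0,\infty)$ contribute to $\varphi\cdot(Qz)(R\,\cdot)$. Their number is bounded, and the corresponding dilations are uniformly bounded on $W^\alpha_2$.

Now define
$$
U:E\to X(\ell^2),\qquad Uz=\big((Qz)(A)f_k\big)_k .
$$
Lemma 1, applied to the operator $(Qz)(A)$ on $X$, shows that $\|U\|\lesssim\|(f_k)\|_{X(\ell^2)}$.

Apply Lemma 1 again, now to $U$ and $z_j=Jg_j$, viewing $X(\ell^2)$ as a function space on $S\times\mathbb N$. This proves the claim, because $Uz_j=(g_j(A)f_k)_k$ and
$$
\Big\|\Big(\sum_j|Jg_j|^2\Big)^{1/2}\Big\|_E^2=\sup_n\sum_j\|\varphi\, g_j(2^n\cdot)\|_{W^\alpha_2}^2\le\sum_j\|g_j\|_{\mathcal H^\alpha_2}^2 .\qquad∎
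$$

### 2.3. Imaginary powers

Let $A^{is}$ be the operator with symbol $\lambda^{is}$. By (1), $\|A^{is}\|\lesssim\langle s\rangle^\alpha$. We first recall the Mellin inversion formula.

**Lemma 3.** *For $f\in X$, the map $s\mapsto A^{is}f$ is continuous. If $m\in\Lambda^\gamma$ for some $\gamma>\alpha+\frac12$, then, as a Bochner integral in $X$,*
$$
m(tA)f=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\widetilde m(s)\,t^{is}A^{is}f\,ds\qquad(t>0).
$$

*Proof.* By Cauchy–Schwarz, $\langle\cdot\rangle^\alpha\widetilde m\in L^1$. Let $\rho(\lambda)=\lambda(1+\lambda)^{-2}$. Since $\rho\circ\exp$ is a Schwartz function, $s\mapsto\lambda^{is}\rho$ is continuous into $\Lambda^\alpha$. By (1), the scalar inversion formula
$$
m(t\lambda)\rho(\lambda)=\frac1{\sqrt{2\pi}}\int\widetilde m(s)\,t^{is}\lambda^{is}\rho(\lambda)\,ds
$$
holds as a Bochner integral in $\Lambda^\alpha\subset\mathcal H^\alpha_2$.

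Applying the calculus proves both claims for $f$ in the range of $\rho(A)$. This range is $A(D(A^2))$, which is dense in $\overline{R(A)}$. Both claims are trivial on $N(A)$. They extend to all of $X$ by density and the bound on $\|A^{is}\|$. ∎

**Lemma 4.** *For $f_k\in X$, the functions $A^{is}f_k(x)$ have jointly measurable versions. For every measurable $w$,*
$$
\Big\|\Big(\sum_k\int_{\mathbb R}|w(s)A^{is}f_k|^2\,ds\Big)^{1/2}\Big\|_X\lesssim\|\langle\cdot\rangle^\alpha w\|_2\;\|(f_k)\|_{X(\ell^2)} .
$$

*Proof.* We apply Lemma 2 to Riemann sums. By continuity, choose $h_l\in(0,1]$ such that $\|A^{is}f_k-A^{is'}f_k\|\le2^{-l}$ whenever $k\le l$, $|s|\le l$ and $|s-s'|\le h_l$. Put
$$
K_k^l(s,x)=(A^{ijh_l}f_k)(x)\quad\text{for } s\in I_{j,l}=[jh_l,(j+1)h_l),\ j\in\mathbb Z .
$$
For fixed $s$ and $k$, the norms $\|K^l_k(s,\cdot)-A^{is}f_k\|$ are summable in $l$. Hence $K_k^l(s,\cdot)\to A^{is}f_k$ almost everywhere. So $\lim_lK_k^l$, set equal to $0$ where the limit does not exist, is a jointly measurable version.

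We may assume $\langle\cdot\rangle^\alpha w\in L^2$. Fix $l$ and let $g_j(\lambda)=\|w\|_{L^2(I_{j,l})}\lambda^{ijh_l}$. Then, using (1),
$$
\sum_k\int|w(s)K^l_k(s,\cdot)|^2\,ds=\sum_{j,k}|g_j(A)f_k|^2,\qquad
\sum_j\|g_j\|^2_{\mathcal H^\alpha_2}\lesssim\|\langle\cdot\rangle^\alpha w\|_2^2 .
$$
Lemma 2 gives the desired bound with $K^l_k$ in place of $A^{is}f_k$, uniformly in $l$. Let $l\to\infty$, using Fatou's lemma in $s$ and the Fatou property of $X$. ∎

### 2.4. Proof of Theorem B

Let $m\in\Lambda^\gamma$ with $\gamma>\alpha+\frac12$. Apply Lemma 3, and Fubini's theorem on each of the sets $B$ from the definition of $X$. For almost every $x$, the function $s\mapsto\widetilde m(s)A^{is}f(x)$ is integrable, and
$$
m(tA)f(x)=\frac1{\sqrt{2\pi}}\int\widetilde m(s)\,A^{is}f(x)\,t^{is}\,ds
$$
defines a jointly measurable version, valid for every $t>0$. By the Riemann–Lebesgue lemma, it lies in $C_0(0,\infty)$ as a function of $t$. Plancherel's theorem and Cauchy–Schwarz give
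$$
\|t\mapsto m(tA)f(x)\|_{\Lambda^\beta}^2=\int\big|\langle s\rangle^{\beta}\,\widetilde m(s)\,A^{is}f(x)\big|^2ds, \tag{4}
$$
$$
\sup_{t>0}|m(tA)f(x)|^2\le\|m\|_{\Lambda^\gamma}^2\int\big|\langle s\rangle^{-\gamma}A^{is}f(x)\big|^2ds. \tag{5}
$$
When (4) is finite almost everywhere, the orbit is a strongly measurable $\Lambda^\beta$-valued function of $x$, by Pettis's theorem. It remains to choose the weight in Lemma 4.

**(b)** By (3), each $m_k$ lies in $\Lambda^c$, so (4) applies. Also by (3), $\langle s\rangle^\beta|\widetilde{m_k}(s)|\lesssim N_c(m_k)\langle s\rangle^{\beta-c}$. Take $w(s)=\langle s\rangle^{\beta-c}$. Then $\langle\cdot\rangle^\alpha w\in L^2$ because $c>\alpha+\beta+\frac12$. **This proves (b), and hence Theorem A.**

**(c)** Use (5) and take $w(s)=\langle s\rangle^{-\gamma}$.

**(a)** If $m\in\Lambda^\gamma$ for some $\gamma>\alpha+\frac12$, use (4) and take $w=\langle\cdot\rangle^\beta\widetilde m$. For general $m\in\Lambda^{\alpha+\beta}$, choose such symbols $m_j$ converging to $m$ in $\Lambda^{\alpha+\beta}$. Their orbits converge in $X(\Lambda^\beta)$, hence along a subsequence almost everywhere in $(t,x)$. By (1), $m_j(tA)f\to m(tA)f$ in $X$ for every $t$. So the limit represents $m(tA)f$ for almost every $t$, and it satisfies the estimate. ∎

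## 3. Two complements

Nothing in this section is needed for Theorems A and B.

### 3.1. Square summability suffices

Deleaval and Kriegler ask [DK, Section 5] whether square summability of the dyadic Sobolev norms implies the maximal estimate. For self-adjoint operators with Gaussian heat kernel bounds, such a result is proved in [CLWY]. The answer is yes in general.

**Corollary 5.** *If $\gamma>\alpha+\frac12$, then*
$$
\Big\|\sup_{t>0}|m(tA)f|\Big\|_X\lesssim\Big(\sum_{n\in\mathbb Z}\|\varphi\, m(2^n\cdot)\|_{W^\gamma_2}^2\Big)^{1/2}\|f\|_X .
$$

*Proof.* The map $(u_n)\mapsto\sum_n(\eta u_n)(2^{-n}\cdot)$ is bounded from $\ell^2(W^r_2)$ to $\Lambda^r$ for all $r\ge0$. For integer $r$ this follows from the bounded overlap of the supports, and for other $r$ by interpolation. Now use (2) and Theorem B(c). ∎

### 3.2. Optimality

**Proposition 6.** *For each $\alpha>\frac12$ there are a $0$-sectorial operator $A$ on $L^2(\mathbb R)$ with a bounded $\mathcal H^\alpha_2$ calculus, and an $f\in L^2(\mathbb R)$, such that:*

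1. *$\|t\mapsto m(tA)f\|_{L^2(\Lambda^\beta)}\approx\|m\|_{\Lambda^{\alpha+\beta}}$ for all $\beta\ge0$ and $m\in C_c^\infty(0,\infty)$.*
2. *The bound $\|\sup_t|m(tA)f|\,\|_2\lesssim\|m\|_{\Lambda^{\alpha+1/2}}$ fails on $C_c^\infty(\frac12,2)$.*

*Proof.* Let $V=(1-d^2/dx^2)^{\alpha/2}$, a unitary map from $W^\alpha_2$ onto $L^2$. Let $A=Ve^xV^{-1}$, where $e^x$ denotes the multiplication operator on $W^\alpha_2$ with its maximal domain.

For $\alpha>\frac12$, functions that are uniformly locally in $W^\alpha_2$ are bounded pointwise multipliers of $W^\alpha_2$ [St]. Hence
$$
g(A)=V\,(g\circ\exp)\,V^{-1}
$$
has norm $\lesssim\|g\|_{\mathcal H^\alpha_2}$. Taking $g(\lambda)=z/(z-\lambda)$ shows that $A$ is $0$-sectorial, and the displayed formula is its $\mathcal H^\alpha_2$ calculus. Let $f=V\chi$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ on $[-2,2]$.

By Peetre's inequality, $\|A^{is}f\|_2=\|e^{isx}\chi\|_{W^\alpha_2}\approx\langle s\rangle^\alpha$. Integrating (4) in $x$ proves the first claim.

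For the second, let $M=m\circ\exp\in C_c^\infty(-\frac12,\frac12)$. For $|u|\le1$ we have $m(e^uA)f=(VM)(u+\cdot)$. Taking $u=-x$ gives
$$
\sup_{t>0}|m(tA)f(x)|\ge|VM(0)|=\frac1{\sqrt{2\pi}}\Big|\int\langle s\rangle^\alpha\widehat M(s)\,ds\Big|\qquad\text{for a.e. }x\in[-1,1].
$$
Choose $M=\theta P_R$, where $0\ne\theta\in C_c^\infty(-\frac12,\frac12)$ has $\hat\theta\ge0$, and $\widehat{P_R}(s)=\langle s\rangle^{-\alpha-1}1_{[-R,R]}(s)$ with $R\ge2$. Then
$$
\|m\|_{\Lambda^{\alpha+1/2}}\lesssim\|P_R\|_{W_2^{\alpha+1/2}}\approx(\log R)^{1/2}.
$$
On the other hand, positivity and Peetre's inequality give
$$
VM(0)\gtrsim\int\langle s\rangle^\alpha\widehat{P_R}(s)\,ds\approx\log R .
$$
Let $R\to\infty$. ∎

So the exponents in Theorem B(a) and (c) cannot be lowered under the stated hypotheses, even on scalar $L^2$. We do not claim that the exponent in (b) is optimal.
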